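\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf The Bel-Robinson tensor from the unmodified\\[2pt] classical pseudotensors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Riemann normal coordinates, and in the static harmonic gauge, the classical pseudotensors have to be combined or modified to give the Bel-Robinson tensor. We use the freedom left by the harmonic condition instead. At any vacuum point, each of the five classical pseudotensors, unmodified, has the Bel-Robinson energy-momentum and stress in suitable harmonic, locally inertial coordinates. For the energy-momentum we give explicit coordinates, linear in the curvature, with the standard coefficient $r^5/90$. We also prove that one coordinate system gives the Bel-Robinson energy-momentum for all pseudotensors with Freud's linear limit at once. In another such system all of them have negative energy.
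\end{abstract}

\section{Introduction}

The Bel-Robinson tensor~\cite{Senovilla} is the expected measure of the gravitational energy in a small vacuum region. Deser, Franklin and Seminara~\cite{Deser} obtained it, in Riemann normal coordinates, from a combination of the Einstein and Landau-Lifshitz pseudotensors. So, Nester and Chen~\cite{SNC} showed that no classical pseudotensor gives it alone in these coordinates, and So and Nester~\cite{SN} found an eleven-parameter family of new pseudotensors which do. More recently So~\cite{So} examined a static tidal metric in harmonic gauge. There the Einstein, Landau-Lifshitz, Bergmann-Thomson, Papapetrou and Weinberg pseudotensors all fail. After adding a different superpotential to each, he obtained
\begin{equation}
\av{t^{\mu\nu}}=\lambda B^{00\mu\nu},\qquad \av{f}:=\tfrac12\vec\nabla^2f\,\big|_{x=0},\label{main}
\end{equation}
with $\lambda=-2$. Here $t^{\mu\nu}$ is $16\pi$ times the pseudotensor. A small ball has the energy-momentum
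\begin{equation}
{\cal P}^\nu=\frac1{16\pi}\int_{x^0=0,\ |\vec x|\le r}t^{0\nu}\,d^3x=\frac{r^5}{60}\av{t^{0\nu}}+O(r^6),\label{ball}
\end{equation}
so positive energy requires $\lambda>0$.

These works fix the coordinates and change the pseudotensor. We do the opposite. Fix a point of a smooth vacuum spacetime and an orthonormal frame there. A \emph{harmonic normal chart} is a coordinate system with $\Box_gx^\mu=0$ near the point, which at the point has $x^\mu=0$, the given frame, and $\partial g=0$. We prove three results.

\begin{itemize}
\item[(I)] For each of the five classical pseudotensors and each real $\lambda$, all components of (\ref{main}) hold in some harmonic normal chart, with no added superpotential.
\item[(II)] For each of the five there is an explicit harmonic normal chart, with $\partial^2g(0)$ linear in the curvature, in which
\begin{equation}
{\cal P}^\nu=\frac{r^5}{90}B^{000\nu}+O(r^6).\label{ninety}
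\end{equation}
The same chart serves for Landau-Lifshitz, Bergmann-Thomson and Papapetrou.
\item[(III)] For each real $\lambda$ there is a single harmonic normal chart in which \emph{every} admissible pseudotensor satisfies $\av{t^{0\nu}}=\lambda B^{000\nu}$.
\end{itemize}
The admissible class, defined in Section~2.2, contains the classical pseudotensors and all their thirteen-parameter modifications in~\cite{SN,So}. The coefficient in (\ref{ninety}) is the one found for the energy by Brown, Lau and York~\cite{BLY}.

Some related facts are known. The coordinate dependence of pseudotensors goes back to~\cite{Bauer}. Papapetrou's expression in Riemann normal coordinates has a Bel-Robinson energy-momentum with coefficient $r^5/180$, as follows from~\cite{SNC,SN}. Chen, Liu and Nester~\cite{CLN} showed that all superpotentials with Freud's linear limit agree when the reference metric is matched to $g$ on a given 2-surface. Their reference is chosen for that surface, whereas (III) uses one harmonic, locally inertial chart for the whole limit $r\to0$.

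\section{Technical background}

We follow the conventions of MTW~\cite{MTW}, with $G=c=1$. Greek indices are moved with $\eta$, and repeated Latin indices are summed over $1,2,3$. In vacuum
\begin{equation}
B_{\alpha\beta\mu\nu}=R_{\alpha\lambda\mu\sigma}R_\beta{}^\lambda{}_\nu{}^\sigma+R_{\alpha\lambda\nu\sigma}R_\beta{}^\lambda{}_\mu{}^\sigma-\tfrac18g_{\alpha\beta}g_{\mu\nu}R_{\lambda\sigma\rho\tau}R^{\lambda\sigma\rho\tau}.
\end{equation}
With $E_{ij}=R_{0i0j}$, $E^2=E_{ij}E_{ij}$ and $B^2=\frac12R_{0ijk}R_{0ijk}$, we have
\begin{gather}
B_{0000}=E^2+B^2,\qquad B_{000m}=2E_{ij}R_{0imj},\\
R_{ikjl}=\delta_{ij}E_{kl}+\delta_{kl}E_{ij}-\delta_{il}E_{kj}-\delta_{kj}E_{il}.\label{Rspace}
\end{gather}

\subsection{Harmonic normal charts}

Write
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}+O(x^3),\qquad h_{\mu\nu}=\tfrac12H_{\mu\nu,\alpha\beta}x^\alpha x^\beta .
\end{equation}
Let $\cal V$ be the space of tensors $H$ which are symmetric in each pair and have all traces zero. For these, $h^\alpha{}_\alpha=0$, $\partial^\mu h_{\mu\nu}=0$ and $\Box h_{\mu\nu}=0$. Riemann normal coordinates give the element
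\begin{equation}
C_{\mu\nu,\alpha\beta}=-\tfrac13(R_{\mu\alpha\nu\beta}+R_{\mu\beta\nu\alpha})
\end{equation}
of $\cal V$. Call $G\in{\cal V}$ a \emph{gradient mode} if it is totally symmetric. Call $A\in{\cal V}$ a \emph{curl mode} if $A_{\mu\nu,\alpha\beta}=-A_{\alpha\beta,\mu\nu}$. Let $\cal G$ be the space of all sums $G+A$.

Every $H\in C+{\cal G}$ occurs in a harmonic normal chart. Indeed, write the Riemann normal coordinates as $x^\mu+\xi^\mu(x)$, where
\begin{equation}
\xi_\mu=\left(\tfrac1{12}G+\tfrac14A\right)_{\mu\nu,\alpha\beta}x^\nu x^\alpha x^\beta .\label{xi}
\end{equation}
This adds $2\partial_{(\mu}\xi_{\nu)}$ to $h_{\mu\nu}$, and so gives $H=C+G+A$. Since $H$ is trace free, $\Box_gx^\mu=O(x^2)$. Now solve $\Box_g\hat x^\mu=0$ with the Cauchy data of $x^\mu$ on $x^0=0$. The difference $\hat x^\mu-x^\mu$ has zero Cauchy data and an $O(x^2)$ source, hence is $O(x^4)$. Thus $\hat x^\mu$ is exactly harmonic and has the same $H$.

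\subsection{The pseudotensors at lowest order}

In vacuum $t^{\mu\nu}=\partial_\lambda U^{\nu[\mu\lambda]}$. We call the pseudotensor \emph{admissible} if $U$ is linear in $\partial g$, has smooth coefficients built by contractions from $g$, $\eta$, their inverses and determinants, and agrees with Freud's superpotential to first order in $g-\eta$.

Put $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$. The classical superpotentials (see~\cite{SNC} and the references there) are
\begin{gather}
U_{\rm LL}^{\nu[\mu\lambda]}=\partial_\sigma(\mathfrak g^{\nu\mu}\mathfrak g^{\sigma\lambda}-\mathfrak g^{\nu\lambda}\mathfrak g^{\sigma\mu})=\sqrt{-g}\,U_{\rm BT}^{\nu[\mu\lambda]}=\mathfrak g^{\nu\rho}\eta_{\rho\sigma}U_{\rm E}^{\sigma[\mu\lambda]},\label{ULL}\\
U_{\rm P,W}^{\nu[\mu\lambda]}=\partial_\sigma(k^{\nu\mu}\eta^{\sigma\lambda}+\eta^{\nu\mu}k^{\sigma\lambda})-(\mu\leftrightarrow\lambda).\label{UPW}
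\end{gather}
Here $U_{\rm E}$ is Freud's superpotential. For Papapetrou $k=\mathfrak g-\eta$, and for Weinberg $k$ is the part of $\mathfrak g-\eta$ linear in $g-\eta$.

From now on $H\in{\cal V}$, and we drop the $O(x^3)$ terms of $t^{\mu\nu}$. Define
\begin{align*}
a_1^{\mu\nu}&=\partial^\mu h_{\alpha\beta}\partial^\nu h^{\alpha\beta},&
a_2^{\mu\nu}&=\partial_\alpha h^{\mu\beta}\partial^\alpha h^\nu{}_\beta,&
a_3^{\mu\nu}&=\partial_\alpha h^{\mu\beta}\partial_\beta h^{\nu\alpha},\\
a_4^{\mu\nu}&=\partial^\mu h_{\alpha\beta}\partial^\alpha h^{\nu\beta},&
s_1&=\partial_\gamma h_{\alpha\beta}\partial^\gamma h^{\alpha\beta},&
s_2&=\partial_\gamma h_{\alpha\beta}\partial^\alpha h^{\gamma\beta},\\
b_1^{\mu\nu}&=h^{\alpha\beta}\partial_\alpha\partial_\beta h^{\mu\nu},&
b_2^{\mu\nu}&=h^{\alpha\beta}\partial^\mu\partial^\nu h_{\alpha\beta},&
b_3^{\mu\nu}&=h^{\alpha\beta}\partial^\mu\partial_\alpha h^\nu{}_\beta .
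\end{align*}
A tilde denotes the transpose. Eq.~(20.22) of~\cite{MTW} becomes
\begin{equation}
t_{\rm LL}=\tfrac12a_1+a_2-a_4-\tilde a_4+\eta\left(\tfrac12s_2-\tfrac14s_1\right).
\end{equation}
Any admissible $U$ differs from $U_{\rm LL}$ by terms $h\partial h$ and terms of higher order. Terms containing a trace or a divergence of $h$ vanish. This leaves the six terms of Table~\ref{T1}, four with one contraction between the factors and two with two contractions, as in~\cite{SN}. Hence every admissible pseudotensor has the form
\begin{equation}
t=t_{\rm LL}+c_1t_1+\dots+c_6t_6\label{general}
\end{equation}
with constants $c_k$.

\begin{table}[ht]
\caption{Extra superpotentials. Subtract $(\mu\leftrightarrow\lambda)$ from each to get $U_k^{\nu[\mu\lambda]}$.}\label{T1}
\centering
\begin{tabular}{cll|cll}
\hline\hline
$k$&Superpotential&$t_k$&$k$&Superpotential&$t_k$\\ \hline
1&$h^{\lambda\alpha}\partial_\alpha h^{\mu\nu}$&$b_1-a_3$&4&$h^{\nu\alpha}\partial^\lambda h^\mu{}_\alpha$&$a_2-a_4$\\
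2&$h^{\lambda\alpha}\partial^\nu h^\mu{}_\alpha$&$\tilde b_3-\tilde a_4$&5&$\eta^{\mu\nu}h^{\alpha\beta}\partial^\lambda h_{\alpha\beta}$&$\eta s_1-a_1-b_2$\\
3&$h^{\lambda\alpha}\partial^\mu h^\nu{}_\alpha$&$b_3-a_2$&6&$\eta^{\mu\nu}h^{\alpha\beta}\partial_\alpha h^\lambda{}_\beta$&$\eta s_2-\tilde a_4-\tilde b_3$\\ \hline
\end{tabular}
\end{table}

We shall need two symmetric combinations:
\begin{align}
M&:=2t_{\rm LL}-t_4-\tfrac12(t_2+t_6)=a_1+a_2-a_4-\tilde a_4-\tfrac12\eta(s_1-s_2),\label{M}\\
D&:=t_1-t_3+t_4-t_5+t_6\nonumber\\
&\phantom{:}=M+a_2-a_3-\tfrac12\eta(s_1-s_2)+(b_1+b_2-b_3-\tilde b_3).\label{D}
\end{align}
Inserting $\mathfrak g=\eta-h$ in (\ref{ULL}) and (\ref{UPW}) gives $U_{\rm LL}-U_{\rm E}=U_4$ and $U_{\rm LL}-U_{\rm P}=U_1$ at lowest order. Also $\sqrt{-g}=1+O(x^3)$. The two choices of $k$ differ by $h^{\mu\alpha}h_\alpha{}^\nu-\frac14\eta^{\mu\nu}h_{\alpha\beta}h^{\alpha\beta}+O(x^5)$, which contributes $t_4-t_3+t_6-t_5$ to $t_{\rm P}-t_{\rm W}$. Therefore
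\begin{equation}
t_{\rm E}=t_{\rm LL}-t_4,\qquad t_{\rm BT}=t_{\rm LL},\qquad t_{\rm P}=t_{\rm LL}-t_1,\qquad t_{\rm W}=t_{\rm LL}-D.\label{five}
\end{equation}

\subsection{Energy and momentum}

Put $X_{ijk}=H_{0i,jk}$, $Y_{ijk}=H_{jk,0i}$ and $Z_{ijkl}=H_{ij,kl}$. The trace conditions read
\begin{gather*}
v_i:=H_{00,0i}=X_{kki}=Y_{ikk},\qquad w_i:=H_{0i,00}=X_{ikk}=Y_{kki},\\
P_{ij}:=H_{00,ij}=Z_{kkij},\qquad Q_{ij}:=H_{ij,00}=Z_{ijkk},\qquad N_{ij}:=H_{0i,0j}=Z_{kikj},\\
\phi:=H_{00,00}=P_{kk}=N_{kk}.
\end{gather*}
So $H$ is determined by its \emph{even part} $Z$ and its \emph{odd part} $(X,Y)$. A dot or a square of these tensors denotes full contraction, and
\[
X*Y:=X_{ijk}Y_{jik},\qquad Z*Z:=Z_{ijkl}Z_{kjil}.
\]
The operation $\av{\ }$ sets $x^0=0$ and replaces $x^ix^j$ by $\delta^{ij}$. Thus $\av{h_{\mu\nu}}=\frac12H_{\mu\nu,00}$ and $\av{\partial_\gamma h_{\alpha\beta}\,\partial_\lambda h_{\mu\nu}}=H_{\alpha\beta,\gamma k}H_{\mu\nu,\lambda k}$. Separating time and space indices gives Table~\ref{T2} and
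\begin{align*}
\av{s_1}&=Z^2+P^2+2N^2-v^2-Y^2-2X^2,\\
\av{s_2}&=Z*Z+N^2+2P\cdot N-v^2-X*X-2X*Y.
\end{align*}

\begin{table}[ht]
\caption{Energy and momentum of the quadratic terms.}\label{T2}
\centering\small
\begin{tabular}{lll}
\hline\hline
&$\av{\ }_{00}$&$\av{\ }_{0m}$\\ \hline
$a_1$&$v^2-2N^2+Y^2$&$v_kP_{mk}-2N_{ik}X_{imk}+Y_{kij}Z_{ijmk}$\\
$a_2$&$v^2-P^2-N^2+X^2$&$v_kN_{mk}-P_{jk}X_{mjk}-N_{ik}Y_{kmi}+X_{ijk}Z_{mijk}$\\
$a_3$&$v^2-2P\cdot N+X*X$&$v_kN_{mk}-P_{jk}Y_{kmj}-N_{ik}X_{mik}+X_{ijk}Z_{mjik}$\\
$a_4$&$v^2-N^2-P\cdot N+X*Y$&$v_kN_{mk}-N_{ik}(X_{mik}+Y_{kmi})+Y_{kij}Z_{mijk}$\\
$\tilde a_4$&as for $a_4$&$v_kP_{mk}-(P+N)_{ik}X_{imk}+X_{ijk}Z_{ijmk}$\\
$2b_1$&$\phi^2-2v\cdot w+P\cdot Q$&$\phi w_m-2w_kN_{mk}+Q_{ij}X_{mij}$\\
$2b_2$&$\phi^2-2w^2+Q^2$&$\phi v_m-2w_kN_{km}+Q_{ij}Y_{mij}$\\
$2b_3$&$\phi^2-w^2-v\cdot w+Q\cdot N$&$\phi w_m-w_k(N+Q)_{mk}+Q_{ij}Y_{jmi}$\\
$2\tilde b_3$&as for $2b_3$&$\phi v_m-w_k(P+N)_{km}+Q_{ij}X_{imj}$\\ \hline
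\end{tabular}
\end{table}

Each momentum is bilinear in the even and odd parts. For the energies we find
\begin{equation}\label{energies}
\begin{aligned}
\av{t_{\rm E}}_{00}&=\tfrac14(Z^2-2Z*Z+P^2+Y^2-v^2)+\tfrac12(X*X-X^2),\\
\av{t_1}_{00}&=\tfrac12\phi^2+\tfrac12P\cdot Q+2P\cdot N-v\cdot(v+w)-X*X,\\
\av{t_3-t_1}_{00}&=(P-N)^2-\tfrac12Q\cdot(P-N)+\tfrac12w\cdot(v-w)+X*X-X^2,\\
\av{t_4}_{00}&=P\cdot(N-P)+X^2-X*Y=\av{t_2-t_3}_{00},\\
\av{t_5}_{00}&=2X^2+w^2-Z^2-P^2-\tfrac12Q^2-\tfrac12\phi^2,\\
\av{D}_{00}&=Z^2-Z*Z-(P-N)^2+\tfrac12Q\cdot(P+Q-2N),\\
\av{2M}_{00}&=Z^2-Z*Z-(P-N)^2+Y^2+X*X-2X*Y.
\end{aligned}
\end{equation}
As a check, take $H=C$. The energies of $t_{\rm E}$, $t_{\rm LL}$, $t_{\rm P}$ and $t_{\rm W}$ are then
\[
\tfrac19(7E^2-3B^2),\quad\tfrac19(E^2+6B^2),\quad\tfrac13(E^2+B^2),\quad\tfrac19(6B^2-14E^2),
\]
in agreement with~\cite{SNC}.

Table~\ref{T3} lists the modes that we use. The subscript is the spin under rotations. For gradient modes $Z*Z=Z^2$, and for curl modes $Z*Z=0$.

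\begin{table}[ht]
\caption{Gradient and curl modes. Here $S,T,W$ are symmetric and trace free, $\Omega$ is antisymmetric, and any of $X,Y,Z$ not shown is zero.}\label{T3}
\centering\small
\begin{tabular}{lll}
\hline\hline
Mode&Components&Traces\\ \hline
$G_0(\phi)$&$Z=\frac15\phi\,\delta_{(ij}\delta_{kl)}$&$P=Q=N=\frac13\phi\,\delta$\\
$G_1(n)$&$X=Y=\frac35\delta_{(ij}n_{k)}$&$v=w=n$\\
$G_2(S)$&$Z=\frac67\delta_{(ij}S_{kl)}$&$P=Q=N=S$\\
$G_3(T)$&$X=Y=T_{ijk}$&0\\
$G_4(W)$&$Z=W_{ijkl}$&0\\
$A_1(n)$&$X=-Y=3n_i\delta_{jk}-2\delta_{ij}n_k-2\delta_{ik}n_j$&$w=-v=5n$\\
$A_2(S)$&$Z=\frac13(\delta_{ij}S_{kl}-S_{ij}\delta_{kl})$&$P=-Q=S$, $N=0$\\
$A_3(T)$&$X=-Y=T_{ijk}$&0\\
$A_1'(\Omega)$&$Z=\delta_{ik}\Omega_{jl}+\delta_{jk}\Omega_{il}+\delta_{il}\Omega_{jk}+\delta_{jl}\Omega_{ik}$&$N=5\Omega$, $P=Q=0$\\
$A_2'(S)$&$X=-Y=\epsilon_{ijl}S_{lk}+\epsilon_{ikl}S_{lj}$&0\\
$A_3'(T)$&$Z=\epsilon_{ikn}T_{njl}+\epsilon_{jkn}T_{nil}+\epsilon_{iln}T_{njk}+\epsilon_{jln}T_{nik}$&0\\ \hline
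\end{tabular}
\end{table}

From now on, unprimed $T$ and $W$ are the tetrahedral tensors whose nonzero components, up to permutations of the indices and of the axes, are
\begin{equation}
T_{123}=\theta,\qquad W_{1111}=2\omega,\qquad W_{1122}=-\omega .
\end{equation}
They have $T^2=6\theta^2$ and $W^2=30\omega^2$.

\subsection{Regular zeros}

Let $F:{\cal V}\to\mathbb R^d$ be a homogeneous quadratic map. We call $H_0\in{\cal G}$ a \emph{regular zero} if $F(H_0)=0$ and $dF_{H_0}({\cal G})=\mathbb R^d$. This is a standard tool for quadratic maps~\cite{AS}, and we use it in the following form.

\medskip\noindent\textbf{Lemma.} \emph{If $F$ has a regular zero, then for every curvature and every $z\in\mathbb R^d$ there is a harmonic normal chart with $F(H)=z$.}

\medskip\noindent\emph{Proof.} The equation $F(C+\Gamma)=z$ has the solution $\Gamma=H_0$ at $(C,z)=(0,0)$. By the implicit function theorem it has a continuous solution $\Gamma(C,z)\in{\cal G}$ for $|C|+|z|^{1/2}\le\delta$, for some $\delta>0$. For any $(C,z)\ne(0,0)$ put
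\[
\rho=(|C|+|z|^{1/2})/\delta,\qquad H=C+\rho\,\Gamma(C/\rho,z/\rho^2),
\]
and put $H=0$ at $(0,0)$. Homogeneity gives $F(H)=z$, and Section~2.1 supplies the chart. \hfill$\square$

\medskip
When $z$ is quadratic in the curvature, this $H$ depends continuously on the curvature and is bounded by a constant times $|C|$.

Our maps $F$ commute with rotations. If a finite rotation group fixes $H_0$, then $dF_{H_0}({\cal G})$ is invariant under it. So it suffices to check surjectivity onto each isotypic component of the target separately.

\section{The classical pseudotensors}

Two calculations are common to all five cases.

\paragraph{A regular zero for the energy-momentum and stress.}
On gradient modes all the $a_k$ equal one symmetric tensor $a$, and all the $b_k$ equal one trace-free symmetric tensor $b$. Moreover $s_1=s_2={\rm tr}\,a$ and $t_4=D=0$. Put $c=\av{a-\sigma b}$. Then (\ref{five}) gives
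\begin{align}
\av{t_{\rm E}}=\av{t_{\rm LL}}=\av{t_{\rm BT}}=\av{t_{\rm W}}&=-\tfrac12c+\tfrac14\eta\,{\rm tr}\,c&&(\sigma=0),\label{sig0}\\
\av{t_{\rm P}}&=\tfrac12c+\tfrac14\eta\,{\rm tr}\,c&&(\sigma=2).\label{sig2}
\end{align}
Both right sides are invertible linear functions of $c$. The time components of $c$ are in Table~\ref{T2}, and the stresses are
\begin{equation}\label{stress}
\begin{aligned}
\av a_{mn}&=N_{mk}N_{nk}-2X_{mij}X_{nij}+Z_{mijk}Z_{nijk},\\
\av{2b}_{mn}&=\phi N_{mn}-2v_kX_{kmn}+N_{ij}Z_{ijmn}.
\end{aligned}
\end{equation}
Take
\begin{equation}
H_0=G_0(15)+G_3(T)+G_4(W),\qquad\theta=5\sqrt{1+\sigma},\qquad\omega=\sqrt{6+15\sigma}.\label{H0}
\end{equation}
Tetrahedral symmetry gives $c_{0m}=0$ and $c_{mn}\propto\delta_{mn}$. The two remaining scalars are
\begin{equation}
c_{00}=6\theta^2-150(1+\sigma),\qquad{\rm tr}\,c=270-18\theta^2+30\omega^2 .
\end{equation}
Both vanish at (\ref{H0}), and their Jacobian in $(\theta,\omega)$ is nonzero.

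Now vary $H_0$ by $G_1(n)+G_2(S)$. From Table~\ref{T2} and (\ref{stress}),
\begin{align}
\delta c_{0m}&=-(2+5\sigma)n_m-\left(\tfrac{11}7+\tfrac\sigma2\right)T_{mij}S_{ij},\\
\delta c_{mn}&=\left(\sigma-\tfrac85\right)T_{mnk}n_k+(16-11\sigma)S_{mn}+\left(\tfrac67-\tfrac\sigma2\right)W_{mnij}S_{ij}.
\end{align}
The contraction $W_{mnij}S_{ij}$ equals $3\omega S_{mn}$ for diagonal $S$ and $-2\omega S_{mn}$ for off-diagonal $S$. So a diagonal $S$ changes the stress by $(16+\frac{18}7\sqrt6)S$ if $\sigma=0$, and by $-\frac{60}7S$ if $\sigma=2$. For the other components,
\begin{equation}
\begin{pmatrix}\delta c_{03}\\ \delta c_{12}\end{pmatrix}=
\begin{pmatrix}-2-5\sigma&-(\frac{22}7+\sigma)\theta\\[2pt] (\sigma-\frac85)\theta&16-11\sigma-(\frac{12}7-\sigma)\omega\end{pmatrix}
\begin{pmatrix}n_3\\ S_{12}\end{pmatrix},
\end{equation}
and cyclically. The determinant is $\frac{24}7(\sqrt6-46)$ if $\sigma=0$ and $\frac{1440}7$ if $\sigma=2$. In both cases $c$ vanishes at $H_0$, and its differential maps the gradient modes onto all symmetric matrices.

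\paragraph{Charts linear in the curvature.}
Add to $C$ the modes $\gamma G_2(E)+yA_2(E)$, together with the curl mode which cancels $X$. The result has $X=0$, $\phi=0$, $v=w=0$ and
\begin{equation}\label{linear}
\begin{aligned}
Y_{ijk}&=-\tfrac23(R_{0jik}+R_{0kij}),\\
Z_{ijkl}&=-\tfrac13(R_{ikjl}+R_{iljk})+\tfrac67\gamma\,\delta_{(ij}E_{kl)}+\tfrac13y(\delta_{ij}E_{kl}-E_{ij}\delta_{kl}).
\end{aligned}
\end{equation}
Put
\begin{equation}
p=\gamma+y-\tfrac23,\qquad q=\gamma-y-\tfrac23,\qquad u=\tfrac14p^2+\tfrac16y^2-\tfrac3{14}\gamma^2 .
\end{equation}
Using (\ref{Rspace}), we have $P=pE$, $Q=qE$, $N=(\gamma+\frac13)E$ and
\begin{gather*}
Z^2=\left(\tfrac67\gamma^2+\tfrac23y^2+\tfrac43\right)E^2,\qquad Z*Z=\left(\tfrac67\gamma^2-\tfrac23\right)E^2,\qquad Y^2=\tfrac83B^2,\\
Y_{mij}E_{ij}=-2Y_{imj}E_{ij}=-\tfrac23B_{000m},\\
Y_{kij}Z_{ijmk}=\tfrac29(3+y)B_{000m},\qquad Y_{kij}Z_{mijk}=\tfrac19(y-3)B_{000m}.
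\end{gather*}
Table~\ref{T2} and (\ref{energies}) now give
\begin{equation}\label{values}
\begin{aligned}
\av{t_{\rm E}}_{00}&=\tfrac23B_{0000}+uE^2,&\av{t_{\rm E}}_{0m}&=\tfrac19(3+y)B_{000m},\\
\av{t_4}_{00}&=p(1-y)E^2,&\av{t_4}_{0m}&=\tfrac19(3-y)B_{000m},\\
\av{t_1}_{00}&=p\left(\tfrac12q+2\gamma+\tfrac23\right)E^2,&\av{t_1}_{0m}&=\tfrac13pB_{000m},\\
\av{D}_{00}&=\left(1+2y-\tfrac13y^2-q\right)E^2,\quad&\av{D}_{0m}&=\left(\tfrac23+\tfrac49y-\tfrac12q\right)B_{000m}.
\end{aligned}
\end{equation}
By (\ref{ball}), result (II) amounts to $\av t_{0\nu}=\frac23B_{000\nu}$.

\subsection{Einstein pseudotensor}

Take (\ref{H0}) with $\sigma=0$. By (\ref{sig0}), $\av{t_{\rm E}}$ vanishes there, and gradient variations give every symmetric matrix. It remains to vary the antisymmetric part $t_{\rm E}-\tilde t_{\rm E}=a_4-\tilde a_4$.

This part has spin 1, so a spin-1 variation can change it only through the term $G_0(15)$ of $H_0$. The odd variation $A_1(n)$ leaves its $mn$ components unchanged, and Table~\ref{T2} gives
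\begin{equation}
\delta\av{a_4-\tilde a_4}_{0m}=9(\delta v-\delta w)_m=-90\,n_m .
\end{equation}
The even variation $A_1'(\Omega)$ leaves its $0m$ components unchanged. The even part of $H$ contributes $P_{mk}N_{nk}+Z_{ijmk}Z_{njik}$ to $\av{a_4}_{mn}$, whence
\begin{equation}
\delta\av{a_4-\tilde a_4}_{mn}=90\,\Omega_{nm}.
\end{equation}
So $H_0$ is a regular zero for all sixteen components, and the Lemma gives (\ref{main}).

In (\ref{values}) the momentum requires $y=3$. The energy requires $u=0$, which is then $9\gamma^2+294\gamma+721=0$. Thus (\ref{ninety}) holds for
\begin{equation}
y=3,\qquad\gamma=\tfrac13(-49\pm4\sqrt{105}).
\end{equation}

\subsection{Landau-Lifshitz pseudotensor}

This pseudotensor is symmetric. By (\ref{sig0}), the point (\ref{H0}) with $\sigma=0$ is a regular zero of its ten components, and (\ref{main}) follows.

Since $t_{\rm LL}=t_{\rm E}+t_4$, its momentum in (\ref{values}) is $\frac23B_{000m}$ for every $\gamma$ and $y$. Choose $p=0$. The energy condition $u=0$ becomes $7y^2=(2-3y)^2$. Thus (\ref{ninety}) holds for
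\begin{equation}
y=3\pm\sqrt7,\qquad\gamma=\tfrac23-y.\label{seven}
\end{equation}

\subsection{Bergmann-Thomson pseudotensor}

By (\ref{five}), $t_{\rm BT}=t_{\rm LL}$ for every $H\in{\cal V}$. So (\ref{main}) and (\ref{ninety}) hold in the charts of Section~3.2.

\subsection{Papapetrou pseudotensor}

This pseudotensor is symmetric. By (\ref{sig2}), the point (\ref{H0}) with $\sigma=2$ is a regular zero, which gives (\ref{main}). In (\ref{values}) the energy and momentum of $t_1$ vanish when $p=0$. Hence (\ref{ninety}) holds in the chart (\ref{seven}).

\subsection{Weinberg pseudotensor}

This pseudotensor is also symmetric, and (\ref{main}) follows from (\ref{sig0}) and the Lemma. In (\ref{values}) the momentum of $D$ must vanish, so $q=\frac43+\frac89y$. The energy condition is
\[
u+p(1-y)=1+2y-\tfrac13y^2-q .
\]
Thus (\ref{ninety}) holds for either of the two real solutions of
\begin{equation}
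605y^2-426y-711=0,\qquad\gamma=2+\tfrac{17}9y.
\end{equation}
This completes the proof of (I) and (II).

\section{All pseudotensors in one chart}

By (\ref{general}), it suffices to solve
\begin{equation}
\av{t_{\rm LL}^{0\nu}}=z^\nu,\qquad\av{t_k^{0\nu}}=0\quad(k=1,\dots,6)\label{system}
\end{equation}
for a given vector $z^\nu$. The equation for $\av{t_2}_{00}$ follows from those for $t_3$ and $t_4$, by (\ref{energies}). Six energies and seven momentum vectors remain. They define a quadratic map $F:{\cal V}\to\mathbb R^{27}$, and we construct a regular zero of it.

\subsection{The energy}

Take $S=\mathrm{diag}(1,1,-2)/\sqrt6$, and normalize $T^2=W^2=1$. Let $\hat A_2'$ and $\hat A_3'$ be $A_2'(S)$ and $A_3'(T)$, rescaled to have $X^2=1$ and $Z^2=1$ respectively. Consider
\begin{align}
H_0={}&G_0(\phi)+\gamma_2G_2(S)+(L-\varepsilon)G_3(T)+\gamma_4G_4(W)\nonumber\\
&+A_2(S)+\varepsilon A_3(T)+y_2\hat A_2'+y_3\hat A_3'.\label{family}
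\end{align}
The half-turns about the three axes fix $H_0$, so all momenta vanish.

Different spins do not mix in the energy. Also $Z^2=\frac67$ for $G_2(S)$, $Z^2=\frac23$ for $A_2(S)$, and $X*X=-\frac12$ for $\hat A_2'$. From (\ref{energies}) we obtain the following six combinations, which are linearly equivalent to the six energies in $F$:
\begin{equation}
\begin{aligned}
\av D_{00}&=y_3^2-\tfrac13,\\
\av{2M-D}_{00}&=4\varepsilon^2-\tfrac12y_2^2,\\
\av{t_3-t_1}_{00}&=\tfrac32-\tfrac12\gamma_2-\tfrac32y_2^2,\\
\av{t_4}_{00}&=2\varepsilon L-1-\gamma_2+\tfrac12y_2^2,\\
\av{t_1}_{00}&=\tfrac43\phi^2-L^2+\tfrac52\gamma_2^2+2\gamma_2-\tfrac12+\tfrac12y_2^2,\\
\av{t_5}_{00}&=2L^2-\tfrac65\phi^2-\gamma_4^2-\tfrac{33}{14}\gamma_2^2-\gamma_2-\tfrac{13}6-y_3^2+2y_2^2.
\end{aligned}
\end{equation}
For small $\varepsilon>0$ we make these vanish one after another:
\begin{gather}
y_3=1/\sqrt3,\qquad y_2=\sqrt8\,\varepsilon,\qquad\gamma_2=3-24\varepsilon^2,\qquad L=2/\varepsilon-14\varepsilon,\nonumber\\
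\phi^2=\tfrac34L^2+O(1)>0,\qquad\gamma_4^2=\tfrac{11}{10}L^2+O(1)>0.
\end{gather}
Then $F(H_0)=0$. The Jacobian in $(y_3,y_2,\gamma_2,L,\phi,\gamma_4)$ is triangular, with the nonzero diagonal $2y_3$, $-y_2$, $-\frac12$, $2\varepsilon$, $\frac83\phi$, $-2\gamma_4$. So the differential is onto the energies.

\subsection{The momentum}

The energies and the three momentum directions carry four different characters of the group of half-turns. It therefore suffices to treat one direction $m$ at a time. We take $m=3$. The argument uses only that $S$ is diagonal and trace free with $S_{33}\ne0$, so it applies equally to $m=1,2$.

In this subsection each symbol stands for its component $\av{\ }_{03}$. Replace the seven momenta by
\begin{equation}
b_2,\quad a_1-\tilde a_4,\quad a_1,\quad t_1;\qquad J:=2(b_2-\tilde b_3),\quad M,\quad K:=D-M.\label{rows}
\end{equation}
This is an invertible linear change, since
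\begin{gather*}
t_{\rm LL}=M-\tfrac12a_1,\qquad t_2=\tilde b_3-\tilde a_4,\qquad t_3=t_1+\tfrac12J-K,\\
t_4=M-a_1+\tilde a_4,\qquad t_5=-a_1-b_2,\qquad t_6=-\tilde a_4-\tilde b_3 .
\end{gather*}
By Table~\ref{T2},
\begin{equation}
J=w_k(P-N)_{k3}+Q_{ij}(Y_{3ij}-X_{i3j}).\label{J}
\end{equation}
The mode $G_0$ drops out of (\ref{J}), because $Y_{3ii}=X_{i3i}$.

On $\cal G$, the forms $M$ and $K$ depend only on the curl modes. Indeed, the last bracket in (\ref{D}) is a contraction of $h$ with its linearized curvature, which vanishes on $\cal G$. The other terms of (\ref{M}) and (\ref{D}) are quadratic in $\partial_\alpha h_{\beta\gamma}-\partial_\beta h_{\alpha\gamma}$, which vanishes for gradient modes.

We differentiate (\ref{rows}) at $H_0$ along four even and three odd directions,
\begin{equation}
G_2(S'),\quad A_2(S'),\quad G_4(W'),\quad A_3'(T');\qquad G_1(n),\quad A_1(n),\quad A_3(T'').\label{cols}
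\end{equation}
Here $n=(0,0,1)$, $S'$ is chosen with $T_{3ij}S'_{ij}=1$, and $T'_{njk}$ is the symmetric part of $\epsilon_{i3n}T_{ijk}$, which is trace free and nonzero. The tensors $W'$ and $T''$ are those of the harmonic polynomials
\[
x_1x_2(6x_3^2-x_1^2-x_2^2),\qquad x_3(2x_3^2-3x_1^2-3x_2^2).
\]
Form the $7\times7$ matrix with rows (\ref{rows}) and columns (\ref{cols}), and divide its first four rows by $L$.

As $\varepsilon\to0$, the odd part of $H_0$ is $LG_3(T)+O(\varepsilon)$ and the even part is $O(L)$. By the properties of $J$, $M$ and $K$ just noted, all entries stay bounded. These three forms vanish when the odd part is a multiple of $G_3(T)$, so the lower left $3\times4$ block is $O(\varepsilon)$. It is thus enough to show that the determinants of the two diagonal blocks have nonzero limits.

Putting $X=Y=T$ in Table~\ref{T2}, we find that the upper left block tends to
\begin{equation}
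\begin{pmatrix}\frac12&-\frac12&0&0\\0&1&0&0\\ *&*&\zeta&\zeta'\\ *&*&-\zeta&\zeta'\end{pmatrix},\qquad
\zeta=6\theta W'_{1233},\qquad\zeta'=2T'_{ijk}T'_{ijk}.
\end{equation}
Its determinant is $\zeta\zeta'\ne0$.

In the lower right block, the column $G_1(n)$ is $(S_{33},0,0)$. In the other two columns, $M$ and $K$ involve only the even curl modes $A_2(S)$ and $\hat A_3'$ of $H_0$. The latter does not contribute. It forms no vector with $n$, and with $T''$ it forms only a multiple of $\epsilon_{min}T''_{ijk}T_{njk}$, whose third component vanishes because $T''$ is axisymmetric. For the even part $A_2(S)$ and $Y=-X$, Table~\ref{T2} gives
\begin{equation}
3M=S_{ij}(5X_{i3j}-X_{3ij}),\qquad3K=2S_{3k}v_k-S_{ij}(4X_{i3j}+2X_{3ij}).
\end{equation}
Since $T''_{3ij}S_{ij}=3S_{33}$, the block is
\begin{equation}
S_{33}\begin{pmatrix}1&*&*\\0&3&4\\0&-2&-6\end{pmatrix}.
\end{equation}
Its determinant is $-10S_{33}^3\ne0$.

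Hence $H_0$ is a regular zero of $F$ for small $\varepsilon>0$. By the Lemma, (\ref{system}) has a solution for every curvature and every $z^\nu$. In the resulting harmonic normal chart, every admissible pseudotensor satisfies
\begin{equation}
{\cal P}^\nu=\frac{r^5}{60}z^\nu+O(r^6).
\end{equation}
The choice $z^\nu=\lambda B^{000\nu}$ proves (III). The choice $z^0<0$ gives a chart in which every admissible pseudotensor has negative energy in all sufficiently small balls.

The charts (\ref{linear}) respect the spatial symmetries of the curvature, but those of (III) in general cannot. Suppose that $B^2=0$, $E^2\ne0$, and that $H$ shares the inversion symmetry of this curvature. Then $X=Y=0$ and $Z\ne0$, so (\ref{energies}) gives $\av{t_5}_{00}<0$, contrary to (\ref{system}).

\section{Conclusion}

Each classical pseudotensor gives the Bel-Robinson energy-momentum and stress in harmonic gauge without modification, and with a positive coefficient if we wish. The failure found in~\cite{So} is therefore a property of the static chart used there. For the energy-momentum, the explicit charts (\ref{linear}) give the coefficient $r^5/90$, and a single chart works for all admissible pseudotensors together.

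The proofs of (I) and (III) allow arbitrary prescribed values, so harmonic gauge and local inertiality do not single out the Bel-Robinson tensor. In particular no admissible pseudotensor, including those of~\cite{Deser,SN,So}, has non-negative small-ball energy in all harmonic normal charts. The Bel-Robinson test can distinguish between pseudotensors only after the cubic freedom (\ref{xi}) has been restricted.

As in~\cite{So}, our results concern the components $B^{00\mu\nu}$, and we do not claim the full four-index identity of~\cite{Deser}. We have not decided whether one chart can also give the Bel-Robinson stress for all five classical pseudotensors at once.

\end{document}
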